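\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0pt,leftmargin=2em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wg}{\widehat g}
\newcommand{\wB}{\widehat B}
\newcommand{\warea}{\widehat{\area}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
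\numberwithin{equation}{section}

\title[Topology and area growth of complete minimal surfaces]{Total turning, topology and area growth of complete minimal surfaces in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a substitute for the total curvature in the theory of complete minimal surfaces of Heisenberg space $\mathrm{Nil}_3(\tau)$. It is the length of the Gauss map along the set of vertical points, which we call the total turning $\mathcal T$. We prove that a complete orientable minimal surface $\Sigma$ has finite total turning if and only if it has finite topology and its area grows at most cubically in the balls adapted to the Heisenberg dilations. In that case $\mathcal T+\pi\chi(\Sigma)$ is comparable, up to universal constants, to the cubic density of $\Sigma$ at infinity. Surfaces with finite total turning have bounded curvature, their limits at infinity are vertical planes or entire graphs, and they are proper when embedded. All properly immersed orientable minimal surfaces with finite topology and at most cubic area growth belong to this class. The proofs use a family of complete metrics whose curvature is concentrated on the vertical points, up to an exact form with small primitive.
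\end{abstract}

\maketitle

\section{Introduction}

The global theory of minimal surfaces in $\R^3$ is organized around finite total curvature. By the work of Huber~\cite{Huber}, Osserman~\cite{Oss}, Hartman~\cite{Hartman} and Li~\cite{Li}, a complete minimal surface has finite total curvature if and only if it has finite topology and quadratic area growth. The total curvature then bounds the genus, the number of ends and the density at infinity.

This notion is not suited to the Heisenberg space $\Nil(\tau)$, $\tau>0$, modeled as $\R^3$ with the metric
\[\df x^2+\df y^2+\theta^2,\qquad \theta=\df z+\tau(y\,\df x-x\,\df y).\]
Its basic complete minimal surfaces are the vertical planes and the entire graphs, the latter classified by Fern\'andez and Mira~\cite{FM}. Manzano~\cite{Man26} has recently shown that every entire minimal graph has infinite total curvature and exactly cubic extrinsic area growth, the cubic upper bound being due to Manzano and Nelli~\cite{ManNel}. These results use that the surface is a graph in an essential way. They leave two natural questions about complete minimal surfaces in general: which quantity plays the role of the total curvature, and which surfaces have cubic growth? We answer both in this paper.

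Let $\Sigma$ be a complete, connected, oriented minimal surface immersed in $\Nil(\tau)$, with unit normal $N$ and angle function $\nu=\langle N,\partial_z\rangle$. We call $\cV=\{\nu=0\}$ the \emph{vertical locus} of $\Sigma$, and define the \emph{total turning} of $\Sigma$ as
\[\cT=\int_{\cV}|\nabla\nu|\,\df s\in[0,\infty],\]
with $\cT=0$ for vertical planes. The left-invariant Gauss map sends $\cV$ into the equator of $\mathbb{S}^2$, and $\cT$ is the length of this map (Lemma~\ref{lemma:angle}). Equivalently, $\cT/2\pi$ is the average number of times that the Gauss map takes a horizontal value. For a surface with finite total curvature in $\R^3$, the same integral equals $\frac12\int|K|$. In $\Nil(\tau)$ the two quantities are very different, since entire graphs have $\cT=0$.

Area growth has to be measured in a way that respects the Heisenberg dilations. For $p\in\Sigma$ and $R\geq1/\tau$, let $B^*_R(p)\subset\Sigma$ be the ball of radius $R$ for the metric induced on $\Sigma$ by $\df x^2+\df y^2+(\tau R)^{-2}\theta^2$. We call it a \emph{Carnot ball}. It contains the intrinsic ball $B_R(p)$ and is contained in the extrinsic ball of radius $5R$. The \emph{cubic density}
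\[\cA=\limsup_{R\to\infty}\frac{\area(B_R^*(p))}{\tau R^3}\in[0,\infty],\]
where the area is the usual one, does not depend on $p$. Our main result assumes no properness, embeddedness, stability or curvature bound.

\begin{theorem}\label{thm:main}
There is a universal constant $C>0$ such that every complete connected orientable minimal surface $\Sigma$ immersed in $\Nil(\tau)$ satisfies:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\cT<\infty$ if and only if $\Sigma$ has finite topology and $\cA<\infty$.
\item If $\cT<\infty$, then
\[C^{-1}\cA\leq\cT+\pi\chi(\Sigma)\leq C\cA.\]
\item $\area(B_R^*(p))\leq C(1+\cT)\,\tau R^3$ for all $p\in\Sigma$ and $R\geq1/\tau$.
\end{enumerate}
\end{theorem}

Item (b) contains the inequality $\cT\geq-\pi\chi(\Sigma)$, of Cohn-Vossen type. In terms of the usual notions of area growth, the theorem reads as follows.

\begin{corollary}\label{coro:growth}
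Let $\Sigma$ be a complete connected orientable minimal surface immersed in $\Nil(\tau)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\cT<\infty$, then $\Sigma$ has at most cubic intrinsic area growth, and its genus $\gamma$ and number of ends $k$ satisfy $2\gamma+k\leq2+\cT/\pi$.
\item If $\Sigma$ is properly immersed, with finite topology and at most cubic extrinsic area growth, then $\cT<\infty$. In particular, its Gauss map takes almost every horizontal value only finitely many times.
\end{enumerate}
\end{corollary}

For instance, if the Gauss map takes each horizontal value at most $m$ times, then $2\gamma+k\leq2+2m$. This is a statement in the spirit of the theorem of Mo and Osserman~\cite{MoOss} in $\R^3$. The only restriction of this kind that we know of in $\Nil(\tau)$ is the case $m=0$, where $\Sigma$ is an entire graph by a theorem of Daniel and Hauswirth~\cite{DH}.

Our second result describes the surfaces of finite total turning at infinity. By Corollary~\ref{coro:growth}, it applies to all properly immersed orientable minimal surfaces with finite topology and at most cubic area growth.

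\begin{theorem}\label{thm:infinity}
Let $\Sigma$ be a complete connected orientable minimal surface immersed in $\Nil(\tau)$ with $\cT<\infty$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The second fundamental form of $\Sigma$ is bounded.
\item If $p_j$ diverges in $\Sigma$, then a subsequence of the pointed surfaces $(p_j^{-1}\Sigma,p_j)$, obtained by left translation, converges smoothly to a vertical plane or to an entire minimal graph.
\item If $\Sigma$ is embedded, then it is proper.
\end{enumerate}
\end{theorem}

Item (c) is a case of the embedded Calabi--Yau conjecture of Daniel, Meeks and Rosenberg~\cite{DMR}, and follows from (a), (b) and their half-space theorems. The proof of Theorem~\ref{thm:main} is intrinsic, so it extends to surfaces with critical mean curvature in the spaces $\mathbb{E}(\kappa,\tau)$, such as those with $H=\frac12$ in $\mathbb{H}^2\times\R$.

\begin{corollary}\label{coro:critical}
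Let $\Sigma$ be a complete connected orientable $H$-surface immersed in $\mathbb{E}(\kappa,\tau)$, with $\kappa=-4H^2<0$. If $\cT=\int_{\{\nu=0\}}|\nabla\nu|\,\df s$ is finite, then $\Sigma$ has finite topology, $\cT\geq-\pi\chi(\Sigma)$, and $\Sigma$ has at most cubic intrinsic area growth.
\end{corollary}

Let us explain the idea, taking $\tau=1$. The projection of $\Sigma$ to the plane induces a flat metric away from $\cV$, which is folded along $\cV$ with curvature measure $-2|\nabla\nu|\,\df s$. This metric is degenerate and may be incomplete, so Huber's theory does not apply to it. We approximate it by explicit complete metrics $g_\sigma$, $0<\sigma\leq1$, which are uniformly equivalent to $\df x^2+\df y^2+\sigma^2\theta^2$. They have exactly the same curvature measure, up to an exact form $\df\beta$ with $|\beta|\leq2\sigma$. Taking $\sigma=1/R$ makes this error harmless at scale $R$, and the Fiala--Hartman inequality then bounds the topology and the area. In $\R^3$, the metric $g_1$ is the flat metric of the Weierstrass one-form used by Osserman~\cite{Oss}, and the others come from the L\'opez--Ros deformation~\cite{LR}. The converse requires two more ingredients. We enclose $B_R^*$ by closed curves with controlled total geodesic curvature, obtained by minimizing a weighted length in the manner of $\mu$-bubbles~\cite{Gromov}. We also prove an interpolation inequality that bounds the area of the projection by the area and the turning.

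Some parts of the Euclidean theory remain open. We do not know whether an immersed surface with $\cT<\infty$ must be proper, nor whether Carnot balls can be replaced by intrinsic or extrinsic balls in both implications of Theorem~\ref{thm:main}.(a). We also do not know whether the Chern--Osserman type inequality $\cT\geq\pi(k-\chi(\Sigma))$ holds.

Section~\ref{sec:preliminaries} contains the structure equations and some examples, and Section~\ref{sec:metrics} the construction of the metrics. The two implications of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:area} and~\ref{sec:turning}. Theorem~\ref{thm:infinity} and Corollary~\ref{coro:critical} are proved in Section~\ref{sec:infinity}.

\section{Preliminaries}\label{sec:preliminaries}

Since $\cT$ and $\cA$ are invariant under homotheties, we assume that $\tau=1$. In what follows, $\Sigma$ is a complete connected oriented minimal surface in $\Nil=\Nil(1)$, with metric $g$, area element $\df A$ and Hodge star $*$. It is not compact, by the maximum principle applied to vertical planes.

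\subsection{The structure equations}
Write $N=\sum N_kE_k$ in the positive orthonormal frame $E_1=\partial_x-y\partial_z$, $E_2=\partial_y+x\partial_z$, $E_3=\partial_z$. Then $(N_1,N_2,N_3)$ is the left-invariant Gauss map and $\nu=N_3$. The restriction of $\theta$ to $\Sigma$, also denoted by $\theta$, is dual to the tangent part $T=E_3-\nu N$ of $E_3$. We have
\begin{equation}\label{eqn:theta}
|\theta|^2=1-\nu^2,\qquad \df\theta=-2\nu\,\df A,\qquad \df{*\theta}=0.
\end{equation}
The second identity is the restriction of $\df\theta=-2\,\df x\wedge\df y$. The third one says that $\operatorname{div}T=0$, which holds because $E_3$ is Killing and $\Sigma$ is minimal. The first two show that the set $\{|\nu|=1\}$ has empty interior.

If $\nu\equiv0$, then $\Sigma$ is a vertical plane. Its Carnot balls are ellipses with semi-axes $R$ and $R^2$, so $\cA=\pi=\cT+\pi\chi(\Sigma)$ and all our results hold. We therefore assume that $\nu\not\equiv0$. As $\nu$ is a Jacobi function, $\cV$ is a locally finite union of smooth arcs, and $\nabla\nu$ vanishes only at isolated points of $\cV$, see~\cite{Cheng}. For $E\subset\Sigma$ we put $\cT(E)=\int_{E\cap\cV}|\nabla\nu|\,\df s$.

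On the open set $\{|\nu|<1\}$ we define a function $u$ and a closed form $\df\vartheta$ by
\[\nu=\tanh u,\qquad N_1+iN_2=\frac{e^{i\vartheta}}{\cosh u}.\]

\begin{lemma}\label{lemma:angle}
On $\{|\nu|<1\}$ we have
\begin{equation}\label{eqn:angle}
\df\vartheta=*\df u-2\sinh^2(u)\,\theta.
\end{equation}
In particular, $|\df\vartheta|=|\nabla\nu|\,\df s$ along $\cV$, so $\cT$ is the length of the Gauss map on $\cV$.
\end{lemma}

\begin{proof}
The forms $\eta_1=\cosh(u)\,\theta$ and $\eta_2=*\eta_1$ are the coframe dual to $e_1=T/|T|$ and $e_2=N\times e_1$. The horizontal parts of $e_1$ and $e_2$ are $-\nu e^{i\vartheta}$ and $-ie^{i\vartheta}$, so $\df x+i\,\df y=-e^{i\vartheta}(\nu\eta_1+i\eta_2)$. This form is closed, whence
\[\df(\nu\eta_1)=\df\vartheta\wedge\eta_2,\qquad \df\eta_2=-\nu\,\df\vartheta\wedge\eta_1.\]
These equations determine $\df\vartheta$ wherever $\nu\neq0$. On the other hand, \eqref{eqn:theta} gives
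\[\df(\nu\eta_1)=\df u\wedge\eta_1-2\nu\sinh(u)\,\df A,\qquad \df\eta_2=\nu\,\df u\wedge\eta_2,\]
so the right-hand side of~\eqref{eqn:angle} satisfies the same two equations. The identity extends to $\cV$ by continuity.
\end{proof}

\begin{example}
Entire graphs have $\cT=0$. The vertical locus of a rotational catenoid is its waist, so $\cT=2\pi$. The horizontal catenoids of~\cite{DH} also have $\cT=2\pi$, although their vertical locus is not compact: it consists of two divergent curves, each of them mapped onto half of the equator.

The helicoid $(s\cos t,s\sin t,\lambda t)$, $\lambda\neq0$, see~\cite{FMP}, is vertical along its axis and has $\cT=\infty$. Its metric is $\df s^2+(s^2+(\lambda-s^2)^2)\df t^2$, which has quartic area growth. Hence finite topology alone does not imply that $\cT<\infty$.
\end{example}

\subsection{Carnot balls}\label{sec:balls}
For $0<\sigma\leq1$, consider the complete metric on $\Sigma$ given by
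\begin{equation}\label{eqn:h}
h_\sigma=\df x^2+\df y^2+\sigma^2\theta^2=g-(1-\sigma^2)\theta^2.
\end{equation}
It increases with $\sigma$ and satisfies $\sigma^2g\leq h_\sigma\leq g$. We fix $p\in\Sigma$ and write $B_R^*=B_R^*(p)$, which is the $h_{1/R}$-ball of radius $R$. Equivalently, the dilation $(x,y,z)\mapsto(\frac xR,\frac yR,\frac z{R^2})$ takes $B_R^*$ to an intrinsic unit ball of the dilated surface.

The sets $B_R^*$ are relatively compact, increase with $R$, and contain the intrinsic balls $B_R$. Also $B_R^*(p)\subset B^*_{R+d}(p')$ if $d$ is the distance from $p$ to $p'$, so $\cA$ is independent of $p$. If $p$ is the origin, then $x^2+y^2\leq R^2$ and $|z|\leq2R^2$ on $B_R^*$. The horizontal lift of a circle of length $\ell$ gains height $\ell^2/2\pi$, so $B^*_R$ lies in the extrinsic ball of radius $(1+\sqrt{4\pi})R<5R$. In view of these inclusions, Corollary~\ref{coro:growth} follows from Theorem~\ref{thm:main}.

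\subsection{The Fiala--Hartman inequality}
We will use the following classical result, in the form given by Shiohama and Tanaka; see also~\cite{Castillon}.

\begin{proposition}[\cite{Fiala,Hartman,ST}]\label{prop:FH}
Let $\wB_t$ be the metric balls centered at a point of a complete smooth surface, with Gauss curvature $\widehat K$ and area element $\df\widehat A$. For almost every $t$, the boundary of $\wB_t$ is piecewise smooth and its length $L(t)$ satisfies
\[L(t)\leq\int_0^t\Bigl(2\pi\chi(\wB_s)-\int_{\wB_s}\widehat K\,\df\widehat A\Bigr)\df s.\]
Moreover, the area of $\wB_t$ equals $\int_0^tL$.
\end{proposition}

\section{A family of almost flat metrics}\label{sec:metrics}

The metrics announced in the introduction are
\[g_\sigma=(1+\sigma|\nu|)^2g-(1-\sigma^2)\theta^2,\qquad 0<\sigma\leq1.\]
They are only Lipschitz along $\cV$, so we will work with a smoothing that keeps the form of their curvature.

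\begin{proposition}\label{prop:metrics}
Fix $\sigma\in(0,1]$. For every sufficiently small $\delta>0$, there are a smooth complete metric $\wg$, a smooth $1$-form $\beta$ and a smooth $2$-form $\mu$ on $\Sigma$ with the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $h_\sigma\leq\wg\leq9h_\sigma$ and $(|\nu|+\sigma)\,\df A\leq\df\widehat A\leq3(|\nu|+\sigma)\,\df A$.
\item $-\widehat K\,\df\widehat A=\mu-\df\beta$ and $|\beta|_{\wg}\leq2\sigma$.
\item Let $E\subset\Sigma$ be compact and $O\subset E$ open in $\Sigma$. As $\delta\to0$,
\[2\cT(O)-o(1)\leq\int_D\mu\leq2\cT(E)+o(1),\]
uniformly over the measurable sets $D$ with $O\subset D\subset E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth even convex function $\varphi_1$ with $\varphi_1(t)=|t|$ for $|t|\geq1$, and let $\varphi(u)=\delta\varphi_1(u/\delta)$. Then $\varphi\geq|u|$, $|\varphi'|\leq1$ and $0\leq\varphi''\leq C/\delta$. On $\{|\nu|<1\}$ we set
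\[P=\sinh\varphi+\sigma\cosh\varphi,\qquad Q=\cosh\varphi+\sigma\sinh\varphi,\qquad \wg=P^2\theta^2+Q^2(*\theta)^2.\]
Where $|u|\geq\delta$, we have $P=(|\nu|+\sigma)\cosh u$ and $Q=(1+\sigma|\nu|)\cosh u$, so $\wg=g_\sigma$. Hence $\wg$ extends to a smooth metric on $\Sigma$.

In the coframe $\eta_1,\eta_2$ of Lemma~\ref{lemma:angle},
\[g_\sigma=(|\nu|+\sigma)^2\eta_1^2+(1+\sigma|\nu|)^2\eta_2^2,\qquad h_\sigma=(\nu^2+\sigma^2-\sigma^2\nu^2)\eta_1^2+\eta_2^2.\]
The first coefficient of $h_\sigma$ lies between $\max\{\nu^2,\sigma^2\}$ and $\nu^2+\sigma^2$, so $h_\sigma\leq g_\sigma\leq4h_\sigma$. Since $g_\sigma\leq\wg\leq(1+o(1))g_\sigma$ uniformly as $\delta\to0$, we get (a) and the completeness of $\wg$.

To prove (b), consider the positive $\wg$-orthonormal coframe $\widehat\eta_1=P\theta$, $\widehat\eta_2=Q\,{*\theta}$. As $\df P=Q\,\df\varphi$ and $\df Q=P\,\df\varphi$, Equation~\eqref{eqn:theta} yields
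\[\df\widehat\eta_1=Q\,\df\varphi\wedge\theta-2\nu P\,\df A,\qquad\df\widehat\eta_2=P\,\df\varphi\wedge*\theta.\]
Using that $\theta\wedge*\theta=\cosh^{-2}(u)\,\df A$, we see that the form
\[\omega=*\df\varphi-2\nu\cosh^2(u)\,\tfrac PQ\,\theta\]
satisfies $\df\widehat\eta_1=\omega\wedge\widehat\eta_2$ and $\df\widehat\eta_2=-\omega\wedge\widehat\eta_1$. It is therefore the connection form, and $\df\omega=-\widehat K\,\df\widehat A$. By~\eqref{eqn:angle}, we can write
\[\omega=\varphi'(u)\,\df\vartheta-\beta,\qquad\beta=2\nu\cosh^2(u)\bigl(\tfrac PQ-\nu\varphi'(u)\bigr)\theta.\]
Thus the identity in (b) holds on $\{|\nu|<1\}$ with $\mu=\varphi''(u)\,\df u\wedge\df\vartheta$. Where $|u|\geq\delta$, we have $\mu=0$ and
\[\beta=\frac{2\sigma\nu}{1+\sigma|\nu|}\,\theta.\]
So both forms extend smoothly to $\Sigma$, and the identity extends by continuity. Now $|\theta|_{\wg}=1/P$. Where $|u|\geq\delta$, the inequality $P\geq|\nu|$ gives $|\beta|_{\wg}\leq2\sigma$. Where $|u|\leq\delta$, the inequalities $\sigma\leq P\leq Q$ give $|\beta|_{\wg}\leq C\delta/\sigma$, which is at most $2\sigma$ for small $\delta$.

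As for (c), Equation~\eqref{eqn:angle} shows that
\[\mu=\varphi''(u)|\nabla u|^2\df A-2\varphi''(u)\sinh^2(u)\,\df u\wedge\theta.\]
The last term is $O(\delta)$ on $E$. The first one is the nonnegative measure $(\Delta(\varphi(u))-\varphi'(u)\Delta u)\df A$. As $\delta\to0$, it converges weakly to $\Delta|u|-\sign(u)\Delta u$, which equals $2|\nabla\nu|\,\df s|_{\cV}$ by Green's formula. Item (c) follows from the semicontinuity of weak convergence on open and on compact sets.
\end{proof}

\section{Topology and area estimates}\label{sec:area}

We assume throughout this section that $\cT<\infty$.

\begin{lemma}\label{lemma:length}
Suppose that the intrinsic ball $B_{r_0}$ contains $m\geq0$ cycles that are independent in $H_1(\Sigma;\R)$, and put $\cD_m=\cT+\pi(1-m)$. Given $\sigma\in(0,1]$ and $r,\epsilon>0$, let $\wg$ be as in Proposition~\ref{prop:metrics}, with $\delta$ small enough. Then the length $L(t)$ of the boundary of the $\wg$-ball $\wB_t$ centered at $p$ satisfies
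\begin{equation}\label{eqn:length}
L(t)\leq6\pi mr_0+(2\cD_m+\epsilon)t+2\sigma\int_0^tL,\qquad\text{for almost every }t\leq r.
\end{equation}
\end{lemma}

\begin{proof}
The balls $\wB_s$, $s\leq r$, lie in the closed $h_\sigma$-ball of radius $r$, which is compact and does not depend on $\delta$. By Proposition~\ref{prop:metrics} and Stokes' theorem,
\[-\int_{\wB_s}\widehat K\,\df\widehat A=\int_{\wB_s}\mu-\int_{\partial\wB_s}\beta\leq2\cT+\epsilon+2\sigma L(s)\]
for almost every $s\leq r$. Since $\wB_s$ is connected and has nonempty boundary, $\chi(\wB_s)=1-b_1(\wB_s)\leq1$. If $s\geq3r_0$, then $B_{r_0}\subset\wB_s$ because $\wg\leq9g$, so that $\chi(\wB_s)\leq1-m$. It remains to apply Proposition~\ref{prop:FH}.
\end{proof}

\begin{proposition}\label{prop:direct}
If $\cT<\infty$, then $\Sigma$ has finite topology and
\[\area(B_R^*)\leq9e^6(\cT+\pi)R^3\quad\text{for all }R\geq1,\qquad\cA\leq9e^6\bigl(\cT+\pi\chi(\Sigma)\bigr).\]
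\end{proposition}

\begin{proof}
Whenever $\cD_m\geq0$, Gronwall's lemma turns~\eqref{eqn:length} into
\begin{equation}\label{eqn:gronwall}
L(t)\leq\bigl(6\pi mr_0+(2\cD_m+\epsilon)t\bigr)e^{2\sigma t}.
\end{equation}
Take $\sigma=1/R$ and $r=3R$. By Proposition~\ref{prop:metrics}.(a), we have $B_R^*\subset\wB_{3R}$ and $\df A\leq R\,\df\widehat A$. Integrating~\eqref{eqn:gronwall} and letting $\epsilon\to0$, we obtain
\begin{equation}\label{eqn:area}
\area(B_R^*)\leq e^6\bigl(18\pi mr_0R^2+9\cD_mR^3\bigr).
\end{equation}
For $m=0$, this is the first estimate in the statement.

We claim that $\cD_m\geq0$ for every $m$ as in Lemma~\ref{lemma:length}. Take $r\geq1$ and $\sigma=r^{-2}$. By~\eqref{eqn:gronwall} with $m=0$, we have $2\sigma\int_0^rL\leq e^2(2\cD_0+\epsilon)$. Since $L\geq0$, letting $t\to r$ in~\eqref{eqn:length} gives
\[0\leq6\pi mr_0+(2\cD_m+\epsilon)r+e^2(2\cD_0+\epsilon).\]
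The claim follows by letting $r\to\infty$ and then $\epsilon\to0$.

Any finite family of cycles lies in some ball $B_{r_0}$, so the claim shows that $b_1(\Sigma)\leq1+\cT/\pi$. Hence $\Sigma$ has finite topology. For $m=b_1(\Sigma)$ we have $\cD_m=\cT+\pi\chi(\Sigma)$, and~\eqref{eqn:area} gives the bound for $\cA$.
\end{proof}

\section{Finiteness of the total turning}\label{sec:turning}

We now turn to the converse. The first step bounds the turning inside a Carnot ball by the geometry of a surrounding annular region. We denote by $d_R$ the $h_{1/R}$-distance to $p$, so that $B_R^*=\{d_R<R\}$.

\begin{lemma}\label{lemma:curves}
If $\Sigma$ has finite topology, then for all large $R$,
\begin{equation}\label{eqn:curves}
\cT(B_R^*)+\pi\chi(\Sigma)\leq\frac{120}{R^2}\int_{\{R<d_R<6R\}}\Bigl(|\nu|+\frac1R\Bigr)\df A.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma$ as the union of a compact core $\Sigma_0$ and annular ends $\Sigma_1,\ldots,\Sigma_k$, and let $R$ be so large that $\Sigma_0\subset B_R^*$. Let $\wg$ be given by Proposition~\ref{prop:metrics} with $\sigma=1/R$. All lengths, gradients and geodesic curvatures in this proof refer to $\wg$.

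Choose a smooth function $\rho$ with $|\nabla\rho|\leq2$ that differs from the $\wg$-distance to $p$ by less than $R/2$. The set $U=\{4R<\rho<5R\}$ is contained in $\{R<d_R<6R\}$ and is disjoint from the ball $\wB_{3R}\supset B_R^*$. On $U$ we consider the weight
\[w=\frac1{\rho-4R}+\frac1{5R-\rho},\qquad\text{which satisfies}\quad w\geq\frac4R,\quad|\nabla\log w|\leq2w.\]

Fix an end $\Sigma_i$ and put $a_i=\warea(U\cap\Sigma_i)$. We minimize $\int_\Gamma w$ among the closed curves $\Gamma\subset U\cap\Sigma_i$ that are homotopically nontrivial in $\Sigma_i$. By the coarea formula, $\rho$ has a regular value $t\in(\frac{17R}4,\frac{19R}4)$ such that $\{\rho=t\}\cap\Sigma_i$ has length at most $4a_i/R$. This level set separates $\partial\Sigma_i$ from infinity, so it has a nontrivial component. Since $w\leq8/R$ on it, the infimum is at most $32a_i/R^2$.

The oscillation of $\log w$ on $\Gamma$ is at most $2\int_\Gamma w$. Moreover, the lengths of the nontrivial curves in the compact set $\overline U\cap\Sigma_i$ have a positive lower bound. Hence $w$ is bounded along a minimizing sequence, which therefore stays in a compact subset of $U$. We obtain a minimizer $\Gamma_i$, which is a smooth closed geodesic of $w^2\wg$. It is simple, for otherwise it would split into two shorter loops, one of them nontrivial. Its geodesic curvature satisfies $|k_g|\leq|\nabla\log w|\leq2w$, and $|\beta|\leq2/R\leq w/2$, so
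\begin{equation}\label{eqn:bubble}
\int_{\Gamma_i}(|k_g|+|\beta|)\leq\frac52\int_{\Gamma_i}w\leq\frac{80a_i}{R^2}.
\end{equation}

The curves $\Gamma_1,\ldots,\Gamma_k$ bound a compact domain $D\supset\Sigma_0$ with $\chi(D)=\chi(\Sigma)$. The ball $\wB_{3R}$ is connected and misses $\partial D$, so $B_R^*\subset D$. Furthermore, $D$ is contained in any larger core that contains $\{d_R\leq6R\}$, and such a core can be chosen independently of $\delta$. The Gauss--Bonnet formula, Proposition~\ref{prop:metrics}.(b) and~\eqref{eqn:bubble} give
\[\int_D\mu+2\pi\chi(\Sigma)=\int_{\partial D}k_g+\int_{\partial D}\beta\leq\frac{80}{R^2}\,\warea(U).\]
We conclude by letting $\delta\to0$ and using items (a) and (c) of Proposition~\ref{prop:metrics}.
\end{proof}

The integral of $|\nu|$ in~\eqref{eqn:curves} is the area of the projection to the plane, counted with multiplicity. The trivial bound $|\nu|\leq1$ loses a factor of $R$, which we recover with the following interpolation inequality.

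\begin{lemma}\label{lemma:projection}
Let $0<s\leq1$, and let $f:\Sigma\to[0,1]$ be a compactly supported Lipschitz function with $|\nabla f|\leq s$. Then
\[\int_\Sigma f^2|\nu|\,\df A\leq7s\area(\supp f)+s^{-2}\,\cT(\supp f).\]
\end{lemma}

\begin{proof}
Put $a=\area(\supp f)$, $t=\cT(\supp f)$, $W=\{|u|<s\}$ and $I=\int_Wf^2|\nabla u|^2\df A$. We apply Stokes' theorem to the form $f^2(s-|u|)\,\df\vartheta$ on each of the sets $\{0<u<s\}$ and $\{-s<u<0\}$. By Lemma~\ref{lemma:angle}, each boundary term has absolute value at most $st$, so
\[\int_Wf^2\,\df u\wedge\df\vartheta\leq2st+2s\int_Wf|\nabla f||\df\vartheta|\,\df A.\]
Equation~\eqref{eqn:angle} gives $|\df\vartheta-*\df u|\leq4s^2$ on $W$. Using the Cauchy--Schwarz inequality, we get
\[I\leq2st+6s^2\sqrt{Ia}+8s^4a,\qquad\text{whence}\qquad I\leq4st+52s^4a.\]

Now let $\psi=u/s$ on $W$ and $\psi=\sign(\nu)$ elsewhere. The integral of $\df(f^2\psi\,\theta)$ vanishes, so~\eqref{eqn:theta} gives
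\[\begin{aligned}
2\int_\Sigma f^2\psi\nu\,\df A&=2\int_\Sigma f\psi\,\df f\wedge\theta+\frac1s\int_Wf^2\,\df u\wedge\theta\leq2sa+\frac{\sqrt{Ia}}s\\
&\leq10sa+2\sqrt{ta/s}\leq11sa+s^{-2}t.
\end{aligned}\]
The statement follows because $|\nu|\leq\psi\nu+s$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:direct} gives item (c), the first inequality in (b), and one of the implications in (a). It remains to assume that $\Sigma$ has finite topology and $\cA<\infty$, and to prove that $\cT+\pi\chi(\Sigma)\leq C\cA$.

Let $R$ be large, and let $f$ be the piecewise linear function of $d_R$ that equals $1$ for $R\leq d_R\leq6R$ and vanishes for $d_R\leq R/2$ and for $d_R\geq7R$. Since $h_{1/R}\leq g$, we have $|\nabla f|\leq2/R$ and $\supp f\subset B^*_{8R}\setminus B_{R/2}$. We insert Lemma~\ref{lemma:projection}, with $s=50/R$, into~\eqref{eqn:curves}. As $120/50^2<1/16$, this yields
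\begin{equation}\label{eqn:iteration}
\cT(B_R^*)+\pi\chi(\Sigma)\leq C_0\frac{\area(B^*_{8R})}{R^3}+\frac1{16}\,\cT(B^*_{8R}\setminus B_{R/2}),
\end{equation}
for a universal constant $C_0$. In particular, there is $M>0$ such that $\cT(B_R^*)\leq M+\frac1{16}\cT(B^*_{8R})$ for all large $R$. By iteration,
\[\cT(B_R^*)\leq2M+16^{-j}\,\cT(B^*_{8^jR})\qquad\text{for all }j\geq1.\]
On the other hand, \eqref{eqn:curves} and the bound $|\nu|\leq1$ show that $\cT(B_R^*)=O(R)$, so the last term tends to zero as $j\to\infty$. Thus $\cT\leq2M<\infty$.

Once we know that $\cT$ is finite, the last term in~\eqref{eqn:iteration} tends to zero as $R\to\infty$. We conclude that $\cT+\pi\chi(\Sigma)\leq8^3C_0\,\cA$.
\end{proof}

\section{Behavior at infinity}\label{sec:infinity}

Besides Osserman's theorem that a complete minimal surface in $\R^3$ whose Gauss image lies in an open hemisphere is flat~\cite{Oss}, we need two results in $\Nil$.

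\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item \emph{\cite[Thm.~3.1]{DH}} A complete minimal surface in $\Nil$ without vertical points is an entire graph.
\item \emph{\cite[Thms.~1.3 and~1.4, Cor.~1.5]{DMR}} Let $S$ be a vertical plane or an entire minimal graph. A complete connected embedded minimal surface with positive injectivity radius that is disjoint from $S$ is a translate of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:infinity}]
We begin with an observation. Let $p_j$ diverge in $\Sigma$, and suppose that the surfaces, based at $p_j$ and possibly magnified, converge smoothly to a complete connected minimal surface $S$ in $\Nil$ or in $\R^3$. Then the angle function $\nu_S$ of $S$ either vanishes identically or has no zeros. Otherwise, being a nontrivial Jacobi function, it would have a zero at which its gradient is not zero. The turning is invariant under scaling, so $\Sigma$ would contain compact pieces that leave every compact set and have turning bounded away from zero. This contradicts $\cT<\infty$.

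To prove (a), suppose that the norm $|A|$ of the second fundamental form tends to infinity along a sequence $q_j$, which must diverge. Let $p_j$ maximize $(1-\operatorname{dist}(\cdot,q_j))|A|$ on the unit intrinsic ball around $q_j$. Translate $p_j$ to the origin and magnify by $|A|(p_j)$. A subsequence converges to a complete non-flat minimal surface $S\subset\R^3$, and $E_3$ converges to a constant vector. Then $\nu_S\not\equiv0$ because the Gauss map of $S$ is open, and $\nu_S$ has a zero by Osserman's theorem. This contradicts the observation.

By (a), any sequence as in (b) has a subsequence converging to a complete connected minimal surface $S$ in $\Nil$. If $\nu_S\equiv0$, then $S$ is a vertical plane. Otherwise $\nu_S$ has no zeros, and $S$ is an entire graph by Proposition~\ref{prop:known}.(a).

Finally, suppose that $\Sigma$ is embedded but not proper. Then some divergent sequence $p_j\in\Sigma$ converges in $\Nil$. By (b), there is a vertical plane or an entire graph $S$ whose compact subsets are smooth limits of pieces of $\Sigma$ that leave every compact subset of $\Sigma$. As $S$ is proper, $\Sigma\neq S$. If $\Sigma$ met $S$, then the two minimal surfaces would meet transversally at some point. The pieces converging to $S$ would then cross $\Sigma$ near that point, contradicting embeddedness. Hence $\Sigma\cap S=\emptyset$. Since $\Sigma$ has positive injectivity radius by (a), Proposition~\ref{prop:known}.(b) shows that it is a translate of $S$. So $\Sigma$ is proper, a contradiction.
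\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:critical}]
The surface $\Sigma$ is not compact, by comparison with vertical cylinders over horocycles. If $\nu\equiv0$, it is one of these cylinders and the result is clear. Assume that $\nu\not\equiv0$.

By the Daniel correspondence~\cite{Dan}, $\Sigma$ is locally isometric to a minimal surface in $\Nil(\sqrt{H^2+\tau^2})$ with the same angle function, whose vector field $T$ is that of $\Sigma$ rotated by a fixed angle. This rotated field is globally defined on $\Sigma$. After a homothety, its dual form $\theta$ satisfies~\eqref{eqn:theta} and the right-hand side of~\eqref{eqn:angle} is closed. We define $h_\sigma$ by the last expression in~\eqref{eqn:h}. Sections~\ref{sec:metrics} and~\ref{sec:area} use only these facts and the structure of the nodal set of $\nu$, so Proposition~\ref{prop:direct} holds for $\Sigma$.
\end{proof}

\end{document}
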